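\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\renewcommand{\H}{\mathrm H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title{The two obstructions to noise sensitivity\\ of random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finitely supported random walks on groups for which every event depending on the position at time $n$ is noise sensitive in the sense of Benjamini, Kalai and Schramm. An aperiodic walk has this property if and only if it is Liouville and the group has no homomorphism onto $\Z$. In the absence of such a homomorphism, resampling each step with probability $\rho$ leaves a correlation at most $C\H_n/(\rho n)$ between any two functions of the endpoints, where $\H_n$ is the entropy of the walk.

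Under the same assumption, the stronger $\ell^1$-noise sensitivity holds when $\H_n=O(n^\beta)$ with $\beta<2/3$. It can fail for every $\beta>3/4$.
\end{abstract}

\section{Introduction}

A sequence of events depending on many independent variables is \emph{noise sensitive} if resampling an arbitrarily small proportion of the variables makes the new outcome asymptotically independent of the old one \cite{BKS}. This property is usually established for one family of events at a time, such as percolation crossings \cite{BKS,SS,GPS}. Here the variables are elements of a group, and we treat at once all the events that depend only on their product.

Let $\mu$ be a finitely supported probability measure, not a Dirac mass, whose support generates a group $G$ as a semigroup. Let $X_n=s_1\dots s_n$ be the associated random walk, $\mu_n$ its law and $\H_n$ its entropy. Resampling each increment independently with probability $\rho\in(0,1)$ gives a second product $Y_n^\rho$. Benjamini and Brieussel \cite{BB} asked when $X_n$ and $Y_n^\rho$ are nearly independent. They found two obstructions. A homomorphism onto $\Z$ is a sum over the increments, and so resists noise. A non-constant bounded harmonic function, which exists when the walk is not Liouville, remembers the first increment. They expected that there is no other obstruction \cite[Question 1.5]{BB}, and formulated this in terms of the $\ell^1$-distance between the law of $(X_n,Y_n^\rho)$ and $\mu_n\otimes\mu_n$.

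Noise sensitivity in the $\ell^1$ sense has been proved for a walk on the infinite dihedral group \cite{BB}, for walks on affine Weyl groups by Tanaka \cite{T2}, and for aperiodic walks on virtually abelian groups without homomorphisms onto $\Z$ by Brieussel and Tanaka \cite{BrT}. Strong forms of its failure are known on hyperbolic groups \cite{T1,BeT}.

We show that, for noise sensitivity in the original sense of \cite{BKS}, the two obstructions are the only ones on every group. To include periodic walks, let $p=\gcd\{n\ge1:\mu_n(e)>0\}$ and let $G_0$ be the subgroup of index $p$ that the walk can reach at times divisible by $p$. Thus $G_0=G$ for aperiodic walks, for instance when $\mu(e)>0$.

\begin{theorem}\label{thm:char}
The following are equivalent.
\begin{enumerate}
\item For every $\rho\in(0,1)$,
\[
\sup_{U,V\subset G}\left|\P(X_n\in U,\,Y_n^\rho\in V)-\mu_n(U)\mu_n(V)\right|\underset{n\to\infty}{\longrightarrow}0 .
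\]
\item For every $\rho\in(0,1)$, the largest correlation $R_n(\rho)$ between a function of $X_n$ and a function of $Y_n^\rho$ tends to zero.
\item The walk $(G,\mu)$ is Liouville and $G_0$ has no homomorphism onto $\Z$.
\end{enumerate}
\end{theorem}

The Liouville property is equivalent to $\H_n=o(n)$ by \cite{KV}. Theorem~\ref{thm:char} comes from an estimate of the correlation in terms of entropy, valid at all times and all noise levels.

\begin{theorem}\label{thm:corr}
Assume that $G_0$ has no homomorphism onto $\Z$. There are constants $c,C>0$ such that for all $n\ge1$ and $\rho\in(0,1)$,
\[
c\,(1-\rho)(\H_n-\H_{n-1})\le R_n(\rho)\le C\,(1-\rho)\frac{\H_n}{\rho n}.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:Liouville}. The noise may depend on $n$: all functions of the endpoint decorrelate as soon as the number $\rho n$ of resampled steps is large compared with the entropy. This is the scale put forward in \cite[Section 8]{BB}. For fixed $\rho$, the two bounds have the same order whenever $\H_n\asymp n^\beta$ with $\beta>0$, since $\H_n$ is concave. Then $R_n(\rho)\asymp n^{\beta-1}$.

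The $\ell^1$-distance tests all subsets of $G\times G$, and not only the rectangles $U\times V$. We can control it when the Liouville property holds at a sufficient rate.

\begin{theorem}\label{thm:tv}
Assume that $G_0$ has no homomorphism onto $\Z$ and that $\H_n=O(n^\beta)$ with $0<\beta<2/3$. Then $(G,\mu)$ is $\ell^1$-noise sensitive. More precisely, for every $\rho\in(0,1)$ and $\e>0$,
\[
\left\|\mathrm{law}(X_n,Y_n^\rho)-\mu_n\otimes\mu_n\right\|_1=O\big(n^{\frac{3\beta}{2}-1+\e}\big).
\]
\end{theorem}

Amir and Vir\'ag \cite[Theorem 3]{AV} constructed lazy walks with $\H_n\asymp n^\beta$, for every $\beta\in[1/2,1)$, on groups generated by finite subgroups. So every exponent in $[1/2,2/3)$ is the entropy exponent of an $\ell^1$-noise sensitive walk. The entropy assumption also follows from a bound on volume growth.

\begin{corollary}\label{cor:growth}
Assume that balls of radius $t$ in $G$ have at most $\exp(Ct^a)$ elements for some $a<4/5$. Then $(G,\mu)$ is $\ell^1$-noise sensitive if and only if $G_0$ has no homomorphism onto $\Z$.
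\end{corollary}

These two statements are proved in Section~\ref{sec:tv}. The measure need not be symmetric. The corollary covers for instance the first Grigorchuk group, the subject of \cite[Conjecture 1.6]{BB}, which is a torsion group where one may take $a=0.77$ by \cite{Ba}.

Some assumption on the rate is necessary in Theorem~\ref{thm:tv}.

\begin{theorem}\label{thm:ex}
For every $\beta>3/4$ and $\rho\in(0,1)$, there are a group $G$ generated by finitely many involutions and a symmetric measure $\mu$ as above, with $\mu(e)>0$, such that $\H_n=O(n^\beta)$ and
\[
\liminf_{n\to\infty}\left\|\mathrm{law}(X_n,Y_n^\rho)-\mu_n\otimes\mu_n\right\|_1>0.
\]
\end{theorem}

These walks satisfy the conditions of Theorem~\ref{thm:char}, so every event of $X_n$ is noise sensitive. The dependence appears only on comparing $X_n$ with $Y_n^\rho$: the same string of about $\log n$ increments can be read in both. The critical entropy exponent for $\ell^1$-noise sensitivity therefore lies in $[2/3,3/4]$. We do not determine its value.

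The starting point of the proofs is that the gradient of a function, averaged over an almost invariant measure, is almost a homomorphism. This idea is due to Karlsson and Ledrappier \cite{KL} and to Erschler and Karlsson \cite{EK}, who applied it to word length. Its quantification by entropy increments appears in \cite{EK,BDKY,Oz}. We apply it to the Fourier components of an arbitrary function of $X_n$. It then says that a point of the spectral sample is unlikely to be preceded by a long empty interval, and a covering argument converts this into a bound on the lower tail of the size of the sample. The ratio $\H_n/n$ plays a role similar to that of the revealment in \cite{SS}. Theorem~\ref{thm:tv} uses in addition the hypercontractivity of global functions, discovered by Keevash, Lifshitz, Long and Minzer \cite{KLLM}.

\medskip
{\bf Organization of the paper.} Section~\ref{sec:def} fixes definitions and notation. The inequality on averaged gradients is in Section~\ref{sec:grad}. Section~\ref{sec:Liouville} relates noise sensitivity to the Liouville property. Section~\ref{sec:tv} treats $\ell^1$-noise sensitivity, and Section~\ref{sec:wr} contains the examples of Theorem~\ref{thm:ex}. Some questions are collected in Section~\ref{sec:qu}.

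\section{Notions of noise sensitivity}\label{sec:def}

We write convolution as a product and identify a group element with its Dirac mass. Constants $c,C>0$ may change from line to line, and depend only on $(G,\mu)$ unless stated otherwise. The pair $(X_n,Y_n^\rho)$ has law $\pi_n^\rho$, the $n$-th convolution power of $\pi^\rho=(1-\rho)\mu^{\rm diag}+\rho\,\mu\otimes\mu$.

\begin{definition}
The walk is \emph{$\ell^1$-noise sensitive} if $\|\pi_n^\rho-\mu_n\otimes\mu_n\|_1\to0$ for all $\rho\in(0,1)$. Its \emph{maximal correlation} is
\[
R_n(\rho)=\sup\left\{\Cov(F(X_n),F'(Y_n^\rho)):\ \Var F(X_n)=\Var F'(X_n)=1\right\}.
\]
\end{definition}

Each of the two properties, $\ell^1$-noise sensitivity and $R_n(\rho)\to0$ for all $\rho$, implies condition 1 of Theorem~\ref{thm:char}.

\subsection{The spectral measure}

We refer to \cite[Chapter 8]{OD} for the following facts. Let $f$ be a function of independent finitely valued variables $U_1,\dots,U_n$, with values in a real Hilbert space. Let $\E_j$ denote averaging over $U_j$. The components
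\[
f_A=\prod_{j\in A}(I-\E_j)\prod_{j\notin A}\E_j\,f,\qquad A\subset\{1,\dots,n\},
\]
are orthogonal and sum to $f$. The \emph{spectral measure} $\sigma_f(A)=\E\|f_A\|^2$, defined on non-empty sets $A$, has total mass $\Var f=\E\|f-\E f\|^2$. If $f$ is real and $f^\rho$ is its value after resampling, then
\begin{equation}\label{eq:cov}
\Cov(f,f^\rho)=\sum_{A\ne\emptyset}(1-\rho)^{|A|}\sigma_f(A)=\sum_{k\ge1}\rho(1-\rho)^k\,\sigma_f\{|A|\le k\}.
\end{equation}
This quadratic form is non-negative, so one may take $F=F'$ in the definition of $R_n(\rho)$.

More generally, let $(U_j,V_j)$ be independent pairs such that $\Var\E[u(U_j)|V_j]\le\eta\Var u(U_j)$ for all $j$ and all real functions $u$. Conditional expectation given $V=(V_j)$ is a tensor product of operators that preserve constants and centered functions. Hence
\begin{equation}\label{eq:tensor}
\Var\E[f|V]\le\sum_{A\neq\emptyset}\eta^{|A|}\sigma_f(A).
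\end{equation}

\subsection{Blocks, entropy and Hellinger distance}

The length modulo $p$ of a word in $\supp\mu$ depends only on its value in $G$. This defines a homomorphism onto $\Z/p\Z$ with kernel $G_0$, so $G_0$ is normal and finitely generated. Each element of $G_0$ lies in $\supp\mu_{pk}$ for all large $k$. We can therefore fix a multiple $r$ of $p$ such that the support $S$ of
\[
\lambda:=\mu_r
\]
contains $e$ and generates $G_0$. We write $\lambda_j=\mu_{rj}$ and $h_j=\H(\lambda_{j+1})-\H(\lambda_j)$ for $j\ge0$. The entropy increments of a random walk are non-increasing \cite{KV}. In particular $h_N\le\H(\lambda_N)/N$.

For finitely supported probability measures on $G$, set
\[
d(m,m')=\|\sqrt m-\sqrt{m'}\|_2,\qquad \alpha(m)=\max_{s\in S}d(ms,m),\qquad \alpha'(m)=\max_{s\in S}d(sm,m).
\]
The distance $d$ is invariant under left and right translations, and $d^2$ is jointly convex. So convolution on either side contracts $d$, the function $\alpha^2\le2$ is convex, and
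\begin{equation}\label{eq:alpha}
\alpha(m'm)\le\alpha(m),\qquad |\alpha(m)-\alpha(m')|\le2d(m,m'),\qquad d(m\xi,m)\le L\alpha(m),
\end{equation}
where $\xi$ is any probability measure on products of at most $L$ elements of $S\cup S^{-1}$.

The difference $\H(m\lambda)-\H(m)$ is the average over $s\sim\lambda$ of the relative entropy of $ms$ with respect to $m\lambda$. Relative entropy dominates $d^2$, and $e\in S$, so
\begin{equation}\label{eq:ent}
\alpha(m)^2\le C\big(\H(m\lambda)-\H(m)\big).
\end{equation}
All these facts have mirror images for $\alpha'$.

When $n\ge r$, we write $n=Nr+n'$ with $0\le n'<r$. If $z,z'\in\supp\mu_{n'}$, then $zz'^{-1}$ lies in a fixed finite subset of $G_0$. By \eqref{eq:alpha} and \eqref{eq:ent},
\begin{equation}\label{eq:rem}
d(\lambda_Nz,\lambda_Nz')^2\le Ch_N\le C\,\H_n/n .
\end{equation}

\section{Averaged gradients}\label{sec:grad}

The algebraic assumption enters the proofs only through the next lemma. Here and below, $\Var_s$ is the variance with respect to $s\sim\lambda$.

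\begin{lemma}\label{lem:grad}
Assume that $G_0$ has no homomorphism onto $\Z$. For every finitely supported probability measure $m$ on $G$ and every function $F$ from $G$ to a Hilbert space,
\[
\Var_s\E_{x\sim m}F(xs)\le C\alpha(m)^2\,\E_{x\sim m}\Var_sF(xs).
\]
The same holds with $F(sx)$ and $\alpha'(m)$ in place of $F(xs)$ and $\alpha(m)$.
\end{lemma}

It is important that the same measure $m$ appears on both sides.

\begin{proof}
Let $\nabla_sF(x)=F(xs)-F(x)$. Since $e\in S$, the variance $\Var_su(s)$ of a function on $S$ is comparable to $\sum_s\|u(s)-u(e)\|^2$. So it is enough to prove, for each $s\in S$, that
\begin{equation}\label{eq:grad}
\|\E_m\nabla_sF\|^2\le C\alpha(m)^2\sum_{t\in S}\E_m\|\nabla_tF\|^2 .
\end{equation}
The abelianization of $G_0$ is finite, so some power $s^k$ with $k\ge1$ is a product of commutators. This gives a relation $t_1^{\e_1}\dots t_J^{\e_J}=e$, with $t_j\in S$ and $\e_j=\pm1$, in which the exponents of the letter $s$ sum to $k$ and those of any other letter sum to zero. Telescoping $F$ along the relation, we get
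\[
\sum_{j}\e_j\nabla_{t_j}F(xg_j)=0\qquad\text{for all }x\in G,
\]
where $g_j\in G_0$ is the prefix of length $j-1$ if $\e_j=1$, and of length $j$ otherwise. Sum this identity against $m_*(x)=\min_lm(xg_l)$, and subtract the result from $k\,\E_m\nabla_sF=\sum_j\e_j\E_m\nabla_{t_j}F$. This yields
\[
k\,\E_m\nabla_sF=\sum_j\e_j\sum_{y\in G}\big(m(y)-m_*(yg_j^{-1})\big)\nabla_{t_j}F(y).
\]
The minimum defining $m_*(yg_j^{-1})$ includes the term $m(y)$. Hence
\[
0\le m(y)-m_*(yg_j^{-1})\le2\sqrt{m(y)}\,\max_l\Big|\sqrt{m(y)}-\sqrt{m(yg_j^{-1}g_l)}\Big| .
\]
By \eqref{eq:alpha}, the last maximum has $\ell^2$-norm at most $C\alpha(m)$ as a function of $y$. The Cauchy--Schwarz inequality gives \eqref{eq:grad}. The second statement is proved by exchanging left and right.
\end{proof}

\section{Noise sensitivity and Liouville property}\label{sec:Liouville}

\subsection{The lower tail of the spectral measure}

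In this subsection, $G_0$ has no homomorphism onto $\Z$. Let $b_1,\dots,b_N$ be independent of law $\lambda$, and let $f=F(b_1\dots b_N)$, where $F$ takes values in a Hilbert space. Intervals below are intervals of integers. We first show that gaps are costly.

\begin{lemma}\label{lem:gap}
For $0\le t<i\le N$ and $B\subset(i,N]$,
\[
\sigma_f\big\{A: A\cap(t,N]=\{i\}\cup B\big\}\le Ch_{i-t-1}\,\sigma_f\big\{A: A\cap[i,N]=\{i\}\cup B\big\}.
\]
\end{lemma}

\begin{proof}
For $u,g\in G$, let $F_u(g)$ be the $B$-component of the function
\[
(b_{i+1},\dots,b_N)\mapsto F(ug\,b_{i+1}\dots b_N).
\]
We view it as a vector in the $L^2$ space of these variables. Let $u\sim\lambda_t$ and $x\sim\lambda_{i-t-1}$ be independent. The spectral mass on the left of the statement equals $\E_u\Var_s\E_xF_u(xs)$. The one on the right equals $\E_u\E_x\Var_sF_u(xs)$. Apply Lemma~\ref{lem:grad} to each $F_u$, with $\alpha(\lambda_{i-t-1})^2\le Ch_{i-t-1}$ by \eqref{eq:ent}.
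\end{proof}

\begin{proposition}\label{prop:tail}
For every $k\ge1$,
\[
\sigma_f\{|A|\le k\}\le Ck\,\frac{\H(\lambda_N)}{N}\Var f .
\]
\end{proposition}

\begin{proof}
Put $q=N/(4k)$. Say that $B\subset(t,N]$ is \emph{$t$-sparse} if $q\,|B\cap(t,j]|\le j-t$ for all $j\in(t,N]$.

Let $|A|\le k$, and call $t$ bad if $A\cap(t,N]$ is not $t$-sparse. There are at most $N/4$ bad values. Indeed, take the smallest bad value $t_1$, and $j_1>t_1$ with $j_1-t_1<q|A\cap(t_1,j_1]|$. Then take the smallest bad value $t_2\ge j_1$, and continue in the same way. The intervals $[t_l,j_l)$ cover the bad values. The intervals $(t_l,j_l]$ are disjoint, so their total length is at most $q|A|\le N/4$.

If moreover $\max A>N/2$, then $A\cap(t,N]$ is non-empty for more than $N/2$ values of $t\ge0$. It follows that
\begin{equation}\label{eq:avg}
\frac N4\,\sigma_f\{|A|\le k,\ \max A>N/2\}\le\sum_{t=0}^{N-1}\sigma_f\{A\cap(t,N]\text{ is non-empty and $t$-sparse}\}.
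\end{equation}

Fix $t$ and write $A\cap(t,N]=\{i\}\cup B$, where $i$ is the smallest element. Summing Lemma~\ref{lem:gap} over $i$ and $B$, we bound the term of index $t$ in \eqref{eq:avg} by
\[
C\sum_A\sigma_f(A)\sum_{i\in I(A)}h_{i-t-1},\qquad\text{where } I(A)=\{i\in A\cap(t,N]: A\cap[i,N]\text{ is $t$-sparse}\}.
\]
When $I(A)$ is non-empty, it is contained in $A\cap[\min I(A),N]$, so it is itself $t$-sparse. Its $\ell$-th element $i_\ell$ therefore satisfies $\ell q\le i_\ell-t\le N$. The function $h(x)=h_{\lceil x\rceil-1}$ of the real variable $x>0$ is non-increasing, so
\[
\sum_{i\in I(A)}h_{i-t-1}\le\sum_{1\le\ell\le N/q}h(\ell q)\le\frac1q\int_0^Nh(x)\,dx=4k\,\frac{\H(\lambda_N)}N .
\]
With \eqref{eq:avg}, this gives the required bound for the sets with $\max A>N/2$. Every other non-empty set has $\min A\le N/2$, and is handled by the mirror argument.
\end{proof}

We now return from blocks to single steps.

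\begin{theorem}\label{thm:spec}
Assume that $G_0$ has no homomorphism onto $\Z$. Let $f=F(X_n)$ be real valued, viewed as a function of $s_1,\dots,s_n$. For every $k\ge1$,
\[
\sigma_f\{|A|\le k\}\le Ck\,\frac{\H_n}{n}\Var f .
\]
\end{theorem}

\begin{proof}
Since $\H_n\ge\H_1>0$, we may assume $n\ge r$. We may also assume $\E f=0$. Write $X_n=b_1\dots b_Nz$, where $b_j$ is the product of the $j$-th block of $r$ steps and $z\sim\mu_{n'}$. Consider $f$ as a function of $b_1\dots b_N$ with values in $L^2(\mu_{n'})$. The spectral mass of a non-empty set of blocks is then the sum of $\sigma_f(A)$ over the sets $A$ of steps that meet exactly these blocks. A set of at most $k$ steps meets at most $k$ blocks. So Proposition~\ref{prop:tail} handles all sets $A$ that meet some block.

The remaining sets have total mass $\Var_z\E_{x\sim\lambda_N}F(xz)$. For any two probability measures,
\[
|\E_mF-\E_{m'}F|\le d(m,m')\big(\|F\|_{L^2(m)}+\|F\|_{L^2(m')}\big).
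\]
Since $\lambda_Nz\le C\mu_n$, inequality \eqref{eq:rem} bounds this last mass by $C(\H_n/n)\Var f$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:corr} and \ref{thm:char}}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
The upper bound follows from Theorem~\ref{thm:spec} and \eqref{eq:cov}, because $\sum_k k\rho(1-\rho)^k=(1-\rho)/\rho$.

The lower bound needs no assumption on $G_0$. Let $(u_j)$ be an orthonormal basis of the centered functions in $L^2(\mu)$. The mutual information of $s_1$ and $X_n$ is $\H_n-\H_{n-1}$. Relative entropy is at most the $\chi^2$-divergence, so
\[
\H_n-\H_{n-1}\le\sum_j\Var\E[u_j(s_1)|X_n].
\]
Hence $f=\E[u_j(s_1)|X_n]$ has variance at least $c(\H_n-\H_{n-1})$ for some $j$. Since $\E[fu_j(s_1)]=\Var f$, we have $\sigma_f(\{1\})\ge(\Var f)^2$. By \eqref{eq:cov},
\begin{equation}\label{eq:low}
\Cov(f,f^\rho)\ge(1-\rho)(\Var f)^2 .
\end{equation}
Therefore $R_n(\rho)\ge(1-\rho)\Var f$.
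\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Condition 3 implies condition 2 by Theorem~\ref{thm:corr} and the entropy criterion. Condition 2 clearly implies condition 1. It remains to check that the two obstructions of \cite{BB} are detected by rectangles. By integration over level sets, condition 1 implies $\Cov(F_n(X_n),F_n(Y_n^\rho))\to0$ for all uniformly bounded functions $F_n$.

If the walk is not Liouville, then $\H_n-\H_{n-1}$ is bounded below. The functions in \eqref{eq:low} are bounded by $\max_j\|u_j\|_\infty$, so condition 1 fails.

Suppose that $\varphi:G_0\to\Z$ is onto, and fix $z\in\supp\mu$. Then
\[
Z_n:=\varphi(X_nz^{-n})=\sum_{i=1}^n\varphi_i(s_i),\qquad\text{where }\varphi_i(s)=\varphi(z^{i-1}sz^{-i}).
\]
The sequence $(\varphi_i)$ is periodic because $z^p\in G_0$. The functions $\varphi_i$ are not all constant on $\supp\mu$, since $\varphi$ is not constant on $S$. By the central limit theorem, $Z_n$ and its resampled version converge after normalization to a Gaussian pair with correlation $1-\rho$. The events $\{Z_n>\E Z_n\}$ contradict condition 1.
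\end{proof}

\begin{remark}
Taking $k$ to be a small multiple of $n/\H_n$ in Theorem~\ref{thm:spec} improves the Efron--Stein inequality for all functions $f=F(X_n)$:
\[
\Var f\le C\,\frac{\H_n}{n}\sum_{i=1}^n\E(f-\E_if)^2 .
\]
\end{remark}

\begin{remark}
The constants above depend only on the weights of $\mu$ and on finitely many relations of $G$. The same proofs therefore apply to all quotients $\bar G$ of $G$ with a common constant. For a finite quotient they give $R_n(\rho)\le C\log|\bar G|/(\rho n)$, whatever the mixing time. So functions of the endpoint can decorrelate long before equidistribution, a possibility raised in \cite[Section 5.1]{BB}.
\end{remark}

\section{$\ell^1$-noise sensitivity}\label{sec:tv}

Throughout this section, $G_0$ has no homomorphism onto $\Z$. We will realize $X_n$ and $Y_n^\rho$ as two independent walks in a common random environment.

Fix $\gamma\in(0,1/2]$. An \emph{environment} is an i.i.d.\ sequence $m_1,m_2,\dots$ of random probability measures on $S$, taking finitely many values, such that $\E m_i=\lambda$ and $m_i\ge2\gamma\lambda$. Constants may now depend on $\gamma$, $\beta$ and $\e$, but not otherwise on the environment.

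\subsection{Perturbing a fixed environment}

\begin{lemma}\label{lem:pert}
Let $m_1,\dots,m_N\ge2\gamma\lambda$ be probability measures on $S$. Let $\zeta$ be a signed measure on $S$ with total mass zero and $|\zeta(s)|\le1$ for all $s$. Set
\[
\nu_i=m_1\dots m_{i-1}\,\zeta\,m_{i+1}\dots m_N,\qquad a_i=\alpha(m_1\dots m_{i-1})^2,\qquad a_i'=\alpha'(m_{i+1}\dots m_N)^2 .
\]
For every $I\subset\{1,\dots,N\}$,
\[
\Big\|\sum_{i\in I}\nu_i\otimes\nu_i\Big\|_1^2\le C\min\Big\{\sum_{i\in I}a_i^2a_i',\ \sum_{i\in I}a_i(a_i')^2\Big\}.
\]
\end{lemma}

\begin{proof}
We work in $L^2(M)$, where $M=m_1\dots m_N$. Let $v_i$ be the density of $\nu_i$ with respect to $M$. Take $x\sim m_1\dots m_{i-1}$ and $y\sim m_{i+1}\dots m_N$ independent. For $F\in L^2(M)$, Lemma~\ref{lem:grad} gives
\[
\langle v_i,F\rangle^2\le C\Var_s\E_{x,y}F(xsy)\le Ca_iw_i(F),\qquad\text{where } w_i(F)=\E_x\Var_s\E_yF(xsy).
\]
We bound $w_i(F)$ in two ways. Since $m_i\ge2\gamma\lambda$, it is at most a constant times the variance of the $i$-th increment of the martingale obtained by revealing the $N$ steps in order. Thus $\sum_iw_i(F)\le C\|F\|^2$. Next, the second part of Lemma~\ref{lem:grad}, applied for each $x$, gives $w_i(F)\le Ca_i'\|F\|^2$. Taking $F=v_i$, we get $\|v_i\|^2\le Ca_ia_i'$.

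Now bound the $L^1(M\otimes M)$ norm by the $L^2$ norm. With all indices in $I$,
\begin{align*}
\Big\|\sum_i\nu_i\otimes\nu_i\Big\|_1^2&\le\sum_{i,j}\langle v_i,v_j\rangle^2\le2\sum_j\sum_{i:\,a_i\le a_j}\langle v_i,v_j\rangle^2\\
&\le C\sum_ja_j\sum_iw_i(v_j)\le C\sum_ja_j\|v_j\|^2\le C\sum_ja_j^2a_j' .
\end{align*}
The other bound is the mirror image of this one.
\end{proof}

In a random environment, entropy controls the first moment of $a_i$, but Lemma~\ref{lem:pert} requires the second. We must exclude that the mean of $a_i$ is carried by rare environments. This is the object of the next two subsections.

\subsection{Global functions}

The following is a crude form of the level-$D$ inequality for global functions; see \cite{KLLM}, and \cite{KLM} for sharp versions. We include a proof by the method of these papers.

\begin{lemma}\label{lem:level}
Let $\Phi$ be a function of finitely many independent finitely valued variables, with $|\Phi|\le1$. Assume that the conditional expectation of $|\Phi|$ given any $D$ or fewer variables is at most $\kappa$. Then for every $q\ge2$, the function $\Psi=\sum_{|A|=D}\Phi_A$ satisfies $\|\Psi\|_2\le C_{D,q}\,\kappa^{1-1/q}$.
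\end{lemma}

\begin{proof}
For a set $J$ of variables and a value $x$ of these variables, let $\partial_{J,x}\Psi$ be the restriction to $x$ of $\prod_{j\in J}(I-\E_j)\Psi$. It is a function of the other variables.

Taylor's formula provides $\tau=\tau(q)\in(0,1)$ such that, for any vector $a$ and any centered random vector $Z$ in a Hilbert space,
\[
\E\|a+\tau Z\|^q\le\|a\|^q+C_q\tau^2\big(\|a\|^{q-2}\E\|Z\|^2+\E\|Z\|^q\big)\le\big(\|a\|^2+\E\|Z\|^2\big)^{q/2}+\E\|Z\|^q .
\]
Let $T=\prod_jT_j$, where $T_j=\E_j+\tau(I-\E_j)$. Every real function $\psi$ satisfies
\begin{equation}\label{eq:hyp}
\|T\psi\|_q^q\le\sum_J\E_x\|\partial_{J,x}\psi\|_2^q .
\end{equation}
This follows by induction on the number $K$ of variables. Fix the last variable and apply the induction hypothesis to $T_K\psi$. Then average each term over the last variable using the previous display, in the $L^2$ space of the variables outside $J\cup\{K\}$.

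We prove the lemma by induction on $D$, the case $D=0$ being clear. If $|J|>D$, then $\partial_{J,x}\Psi=0$. If $1\le|J|\le D$, then $\partial_{J,x}\Psi$ is the part of degree $D-|J|$ of $\partial_{J,x}\Phi$, and $2^{-|J|}\partial_{J,x}\Phi$ satisfies the assumptions with $D-|J|$ in place of $D$. Hence $\|\partial_{J,x}\Psi\|_2\le C_1\kappa^{1-1/q}$ for all $J\neq\emptyset$, where $C_1$ depends only on $D$ and $q$.

We may assume $\|\Psi\|_2\ge C_1\kappa^{1-1/q}$. Then \eqref{eq:hyp} gives
\[
\tau^{Dq}\|\Psi\|_q^q\le\|\Psi\|_2^{q-2}\sum_J\E_x\|\partial_{J,x}\Psi\|_2^2=2^D\|\Psi\|_2^q .
\]
We conclude by H\"older's inequality, which gives $\|\Psi\|_2^2=\langle\Phi,\Psi\rangle\le\kappa^{1-1/q}\|\Psi\|_q$.
\end{proof}

\subsection{Almost invariance in a random environment}

\begin{proposition}\label{prop:second}
Assume $\H_n=O(n^\beta)$ with $0<\beta<1$. For every $\e>0$, every environment and every $N\ge1$,
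\[
\E\,\alpha(m_1\dots m_N)^4\le CN^{2\beta-2+\e}.
\]
The same holds for $\alpha'$.
\end{proposition}

\begin{proof}
By symmetry we only treat $\alpha$. We may assume that $\e$ is small and $N$ is large. Put $L=\lceil N^\e\rceil$ and $K=\lfloor N/L\rfloor$, and fix an integer $D$ with $D\e(1-\beta)\ge2$. By \eqref{eq:alpha} and stationarity, it is enough to bound $\E\,\alpha(m_1\dots m_{KL})^4$.

Write $m_i=\gamma\lambda+(1-\gamma)\tilde m_i$. Then $\tilde m_i\ge\gamma\lambda$ and $\E\tilde m_i=\lambda$. Given the environment $\omega=(m_i)$, sample $g\sim m_2\dots m_L$ and $g'\sim\tilde m_1m_2\dots m_L$. With an independent coin, define the random measure
\[
\xi_1=\begin{cases}\lambda g&\text{with probability }\gamma,\\ g'&\text{with probability }1-\gamma.\end{cases}
\]
Thus $\E[\xi_1|\omega]=m_1\dots m_L$. Define $\xi_2,\dots,\xi_K$ in the same way from the following groups of $L$ measures, independently given $\omega$. The $\xi_j$ are i.i.d.\ with mean $\lambda_L$. Let $\Phi=\frac12\alpha(\xi_1\dots\xi_K)^2\in[0,1]$. By convexity,
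\begin{equation}\label{eq:conv}
\alpha(m_1\dots m_{KL})^2\le2\,\E[\Phi|\omega].
\end{equation}
We show that $\omega$ says little about each $\xi_j$, and that $\Phi$ satisfies the assumption of Lemma~\ref{lem:level}.

\emph{Step 1: for every real function $\psi$,}
\begin{equation}\label{eq:eta}
\Var\E[\psi(\xi_1)|\omega]\le\eta\Var\psi(\xi_1),\qquad\text{where }\eta=CL^{\beta-1}.
\end{equation}
Let $m\ge\gamma\lambda$ be a random probability measure with mean $\lambda$. Then $m=\gamma\lambda+(1-\gamma)m'$, where $m'$ is a probability measure with mean $\lambda$. So $\Var(\E_mu)\le(1-\gamma)\Var_su(s)$ for every function $u$. Each of $g$ and $g'$ is a product of $L-1$ or $L$ independent steps of law $\lambda$, sampled from such measures. By \eqref{eq:tensor}, the second identity in \eqref{eq:cov} with $\rho=\gamma$, and Proposition~\ref{prop:tail}, the inequality \eqref{eq:eta} holds with $\psi(\xi_1)$ replaced by $\psi(\lambda g)$ or by $\psi(g')$. By convexity of the variance,
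\[
\Var\E[\psi(\xi_1)|\omega]\le\eta\big(\gamma\Var\psi(\lambda g)+(1-\gamma)\Var\psi(g')\big)\le\eta\Var\psi(\xi_1).
\]

\emph{Step 2: the first moment.} Let $\Xi_k=\xi_1\dots\xi_k$ and $e_k=\E\,\alpha(\Xi_k)^2$. The sequence $e_k$ is non-increasing by \eqref{eq:alpha}. Translations preserve entropy, so \eqref{eq:ent} gives
\[
\E\H(\Xi_{k+1})-\E\H(\Xi_k)=\gamma\,\E\big[\H(\Xi_k\lambda)-\H(\Xi_k)\big]\ge ce_k .
\]
By concavity $\E\H(\Xi_k)\le\H(\lambda_{kL})$. Hence $e_k\le C\H(\lambda_{kL})/k\le CLk^{\beta-1}$.

\emph{Step 3: conditional first moments.} Fix the values of at most $D$ of the $\xi_j$. There is a run of $k=\lceil K/(2D+2)\rceil$ consecutive factors that are not fixed. Delete all the factors to the left of this run, which can only increase $\alpha$. Then replace the remaining fixed factors by independent copies of $\xi_1$, one at a time from left to right.

By \eqref{eq:alpha}, one replacement moves the product by at most $2L\alpha(\Xi)$ for the distance $d$, where $\Xi$ is the product of the factors to its left. So it changes $\alpha$ by at most $4L\alpha(\Xi)$. At that moment, $\Xi$ is a product of at least $k$ independent copies of $\xi_1$, and the same is true of the final product. By Minkowski's inequality, the conditional expectation of $\Phi$ is at most
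\[
(1+4DL)^2e_k\le CL^4N^{\beta-1}=:\kappa .
\]

\emph{Conclusion.} For large $N$ we have $\eta\le1$, and $\eta^D\le CN^{-2}$. Apply \eqref{eq:conv}, then \eqref{eq:tensor} with \eqref{eq:eta}, and finally Lemma~\ref{lem:level} with $q=2/\e$ in each degree up to $D$. We get
\[
\tfrac14\,\E\,\alpha(m_1\dots m_{KL})^4\le\sum_{|A|\le D}\|\Phi_A\|_2^2+\eta^D\le C\kappa^{2-\e}+CN^{-2}\le CN^{2\beta-2+9\e}.
\]
As $\e$ is arbitrary, this proves the proposition.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:tv} and Corollary~\ref{cor:growth}}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Let $u=\sqrt{1-\rho}$. For $s\sim\mu$, the random measure $(1-u)\mu+u\delta_s$ has mean $\mu$, and the mean of its tensor square is $\pi^\rho$. Let $m$ be the convolution of $r$ independent copies of it. Then
\[
\E m=\lambda,\qquad \E[m\otimes m]=\pi_r^\rho,\qquad m\ge(1-u)^r\lambda=:2\gamma\lambda .
\]
Put $\zeta=m-\lambda$ and, for $\theta\in[0,1]$,
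\[
P_\theta=\big(\lambda\otimes\lambda+\theta^2\,\E[\zeta\otimes\zeta]\big)^{N}.
\]
This interpolates between $P_0=\lambda_N\otimes\lambda_N$ and $P_1=\pi_{Nr}^\rho$.

Let $m_1,\dots,m_N$ be independent copies of $\lambda+\theta\zeta$, also independent of $\zeta$. They form an environment, and $\E[m_i\otimes m_i]=\lambda\otimes\lambda+\theta^2\E[\zeta\otimes\zeta]$. In the notation of Lemma~\ref{lem:pert},
\[
\frac{d}{d\theta}P_\theta=2\theta\,\E\sum_{i=1}^N\nu_i\otimes\nu_i .
\]
The variables $a_i$ and $a_i'$ are independent, and $\E a_i'\le(\E(a_i')^2)^{1/2}$. So Lemma~\ref{lem:pert} and Proposition~\ref{prop:second} give
\[
\E\Big\|\sum_{i>N/2}\nu_i\otimes\nu_i\Big\|_1^2\le C\sum_{i>N/2}\E a_i^2\;\E a_i'\le CN^{2\beta-2+\e}\sum_{j=1}^{N}j^{\beta-1+\e}\le CN^{3\beta-2+2\e}.
\]
The indices $i\le N/2$ are treated with the other bound of Lemma~\ref{lem:pert}. These estimates are uniform in $\theta$, so $\|P_1-P_0\|_1\le CN^{3\beta/2-1+\e}$.

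It remains to add the last $n'$ steps. As above, $\pi^\rho_{n'}=\E[m'\otimes m']$ for a random probability measure $m'$ with mean $\mu_{n'}$. With $\zeta'=m'-\mu_{n'}$,
\[
\pi_n^\rho-\mu_n\otimes\mu_n=(P_1-P_0)\pi^\rho_{n'}+\E\big[(\lambda_N\zeta')\otimes(\lambda_N\zeta')\big].
\]
The $\ell^1$-distance is at most $2d$, so \eqref{eq:rem} bounds the norm of the last term by $Cn^{\beta-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The condition on $G_0$ is necessary by Theorem~\ref{thm:char}. Assume that it holds, and take $a>0$. Let $\ell_N$ be the mean under $\lambda_N$ of the word length in $G_0$. Inequality \eqref{eq:grad}, applied to the word length and to $m=\lambda_j$, gives $\ell_{j+1}-\ell_j\le C\sqrt{h_j}$. Therefore $\ell_N\le C\sqrt{N\H(\lambda_N)}$, as in \cite{EK}. Conditioning on the length and using Jensen's inequality, we obtain
\[
\H(\lambda_N)\le\log(N+1)+C\ell_N^a\le\log(N+1)+C\big(N\H(\lambda_N)\big)^{a/2}.
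\]
Hence $\H_n=O(n^{a/(2-a)})$. This exponent is less than $2/3$ when $a<4/5$, so Theorem~\ref{thm:tv} applies.
\end{proof}

\section{Wreath products}\label{sec:wr}

We prove Theorem~\ref{thm:ex} with a diagonal product of lamplighter groups, in the spirit of Brieussel and Zheng \cite{BZ}. The lamps are designed so that a short string of increments, written at an extremum of the lighter's path, is stored as one syllable of a free product.

\subsection{The groups}

Fix $\beta>3/4$ and $\rho\in(0,1)$. Choose successively $\e,\tau\in(0,1)$ and an integer $v$ such that
\begin{equation}\label{eq:param}
1-\frac1{4+\e}<\beta,\qquad 3\tau\log_2\frac{8}{1-\rho}\le\frac\e2,\qquad v\tau\ge23 .
\end{equation}
Constants in this section may depend on all these parameters. Let $V=(\Z/2\Z)^v$, and let $B=\{e,b\}$ have order two. For $k\ge3$, set
\[
M=2^k,\qquad n_k=\lceil M^{4+\e}\rceil,\qquad L=\lceil\tau k\rceil<M/2,\qquad Q=k\lceil n_k/M^2\rceil,\qquad \Lambda=V^L .
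\]
Let $W$ be the set of elements of the free product $\Lambda*B$ whose normal form contains at most $Q$ letters $b$.

\begin{lemma}
There is a finite quotient $\Gamma_k$ of $\Lambda*B$ into which $W$ injects, with $\log|\Gamma_k|\le CQL$.
\end{lemma}

\begin{proof}
Identify $\Lambda$ with the additive group of a finite field $\mathbb K$ of characteristic two. We use the classical representation of $\Lambda*B$ in $\mathrm{SL}_2(\mathbb K[u])$ given by
\[
a\mapsto\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
By induction, a normal form with $j\ge1$ letters $b$ has entries of degree at most $j$, and lower left entry of degree exactly $j$. So the representation is faithful, and its reduction modulo $u^{Q+1}$ is injective on $W$.
\end{proof}

Let $D_k$ be the dihedral group of order $4M$, generated by involutions $x,y$. Its Cayley graph is a cycle, whose vertices we list in order as $g_j$ for $j\in\Z/4M\Z$, with $g_0=e$ and $g_1=x$. In the wreath product $\Gamma_k\wr D_k$, we say that the lighter has \emph{position $j$ relative to the site $z$} when it stands at $zg_j$. Consider the following elements, acting by right multiplication.
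\begin{itemize}
\item The involutions $x$ and $y$ move the lighter.
\item An element $a\in V$ is the configuration whose value at $g_j^{-1}$, for $1\le j\le L$, is the copy of $a$ in the $j$-th coordinate of $\Lambda$. So a site receives $a$ in coordinate $j$ when the lighter has relative position $j$.
\item The element $b$ is the configuration with value $b$ at $g_{-M}^{-1}$. So a site receives $b$ when the lighter has relative position $-M$.
\end{itemize}
These configurations are trivial elsewhere. Let $G$ be the subgroup of $\prod_{k\ge3}\Gamma_k\wr D_k$ generated by the diagonal copies of $x$, $y$, $V$ and $B$. Let
\[
\mu=\tfrac14\big(\delta_x+\delta_y+\mathbf u_V+\mathbf u_B\big),
\]
where $\mathbf u$ denotes the uniform measure. The group $G$ is generated by involutions, $\mu$ is symmetric and $\mu(e)>0$.

We generate each step from three independent uniform labels: a \emph{type} in $\{x,y,V,B\}$, an element of $V$ and an element of $B$. Resampling a step redraws all three. The lighters of all the factors are projections of one lazy simple random walk on the Cayley graph of the infinite dihedral group $D_\infty$, which is a line.

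\subsection{Entropy}

\begin{proposition}\label{prop:exent}
We have $\H_n=O(n^\beta)$.
\end{proposition}

\begin{proof}
Fix $k$. Cut time whenever the lighter on the line is at distance $M/2$ from its position at the previous cut, starting from time $0$. Let $N_k(n)$ be the number of cuts in $(0,n]$. Orthogonality of martingale increments gives
\begin{equation}\label{eq:cuts}
\E N_k(n)\le2n/M^2 .
\end{equation}
Between two cuts, no site of the $k$-th factor receives letters from both $\Lambda$ and $B$. So the $k$-th coordinate $X_n^k$ of $X_n$ is a product of $N_k(n)+1$ elements of a fixed set of size at most $\exp(CML)$.

Let $Z_n$ be the walk on $(V\times B)\wr D_\infty$ driven by the same steps. The expected range of the lighter is $O(\sqrt n)$, so $\H(Z_n)\le C\sqrt n$. On the event $N_k(n)=0$, the element $X_n^k$ is determined by $Z_n$, because $\Lambda$ and $B$ are abelian. This event is certain when $M>2n$. For the other values of $k$,
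\[
\H(X_n^k|Z_n)\le\H(N_k(n))+CML\,\E N_k(n)\le\log(n+1)+Ck\,n/M .
\]
We also have $\H(X_n^k)\le\log|\Gamma_k\wr D_k|\le CMQL\le Ck^2n_k/M$. Finally, $\min(n,n_k)\le2Mn^{1-1/(4+\e)}$. Summing over the $k$ with $2^k\le2n$ gives $\H_n=O(n^{1-1/(4+\e)}\log^3n)$, and we conclude by \eqref{eq:param}.
\end{proof}

\subsection{A common syllable}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The entropy bound is Proposition~\ref{prop:exent}. Given a large $n$, choose $k$ with $n_{k-1}<n\le n_k$, and look only at the $k$-th factor. By \eqref{eq:cuts}, we have $N_k(n)<Q$ with probability at least $1-2/k$. In that case, the product in $\Lambda*B$ of the letters received by any site lies in $W$, and can be read from the lamp.

Let $\mathcal E$ be the set of $(g,g')\in G\times G$ such that some lamp of $g$ and some lamp of $g'$ are images of elements of $W$ whose normal forms share a syllable in $(V\setminus\{0\})^L$. We show that $\mu_n\otimes\mu_n(\mathcal E)\to0$, while $\pi_n^\rho(\mathcal E)$ stays bounded below.

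\emph{Independent walks.} When the letters of a word in $\Lambda\cup B$ are multiplied one at a time, the partial products pass through every prefix of the final normal form. So each syllable is the product of a subword of consecutive letters. Apply the retraction $\Lambda*B\to\Lambda$. It shows that each $\Lambda$-syllable at a site is the sum of the $\Lambda$-letters received by that site during some time interval.

There are at most $4Mn^2$ such sums for each walk. Given the types, the $L$ coordinates of one sum are independent, and each is either zero or uniform in $V$. So it equals a prescribed element of $(V\setminus\{0\})^L$ with probability at most $|V|^{-L}\le M^{-23}$. Therefore
\[
\mu_n\otimes\mu_n(\mathcal E)\le4/k+(4Mn^2)^2M^{-23}\longrightarrow0 .
\]

\emph{Resampled walks.} Let $T=5M^2$. For a time $t$ with $T\le t\le n-3L-T$, measure positions on the line relative to the site $z$ occupied at time $t$. Consider the following conditions on one walk.
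\begin{enumerate}
\item[(a)] During the $3L$ steps after time $t$, the lighter moves through $1,\dots,L$, making at each of these positions one step of type $V$ with a non-zero letter, and then goes straight back to $0$.
\item[(b)] The next $T$ steps keep a lighter started at $0$ inside $(-2M,0]$, and one of them is a step of type $B$ made at $-M$.
\item[(c)] The $T$ steps up to time $t$, read backwards, have the property in (b).
\end{enumerate}
These conditions involve disjoint sets of steps.

Conditions (b) and (c) each have probability at least $c/M$. Indeed, the lazy walk hits $-M$ before $1$ with probability $1/(M+1)$. Given this event, the mean hitting time is $\frac23(M^2+2M)\le2M^2$, so this time is at most $4M^2$ with probability at least $1/2$. With probability bounded below, the walk then makes a step of type $B$ and stays at distance less than $M$ from $-M$ for $T$ more steps.

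Let $\mathcal C_t$ be the event that both the walk and its resampled version satisfy (a), (b) and (c), with the same letters in (a). By \eqref{eq:cov}, an event of probability $P$ occurs for both walks with probability at least $P^2$. For (a), we simply ask that none of the $3L$ steps be resampled. By \eqref{eq:param},
\[
\P(\mathcal C_t)\ge\Big(\frac{1-\rho}8\Big)^{3L}\Big(\frac cM\Big)^4\ge cM^{-4-\e/2}.
\]

On $\mathcal C_t$, the path of the first lighter over $[t-T,t+3L+T]$ has an extremum that is attained only at the times $t+2L-1$ and $t+2L$. So among $M^2$ consecutive values of $t$, at most two of the events $\mathcal C_t$ occur, one for a maximum and one for a minimum. Their union therefore has probability at least $cM^{-2-\e/2}$. It depends on at most $12M^2$ consecutive steps, so $n$ steps provide at least $cM^{2+\e}$ independent trials. Hence some $\mathcal C_t$ occurs with probability tending to one.

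Condition on the types and the $V$-labels of both walks, and suppose that some $\mathcal C_t$ occurs. Take the first such $t$, and let $w\in(V\setminus\{0\})^L$ be the common string of letters in (a). For the first walk, the product of the letters received by the site $z$ has the form
\[
U\,b_1\,w\,b_2\,U'.
\]
Here $b_1,b_2\in B$ are the labels of the last step of type $B$ made at relative position $-M$ up to time $t$, and of the first such step after time $t$. The elements $U,U'$ do not depend on these two labels. For one value of $b_1$, the normal form of $Ub_1$ ends with $b$. For one value of $b_2$, that of $b_2U'$ begins with $b$. With these values, $w$ is a syllable of the product. The same holds for the resampled walk.

Under our conditioning, the pairs of $B$-labels of the two walks at different times are independent. Each pair takes each of its four values with probability at least $c_0=\rho/(16|V|)$. So, given all the other labels, the four relevant labels take the required values with probability at least $c_0^4$. It follows that
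\[
\pi_n^\rho(\mathcal E)\ge c_0^4\,(1-o(1))-4/k ,
\]
which completes the proof.
\end{proof}

\begin{remark}
The group $G=G_0$ has finite abelianization, which is the algebraic assumption of Theorems~\ref{thm:corr} and \ref{thm:tv}. However it maps onto $D_\infty$, so a subgroup of index two maps onto $\Z$. It does not satisfy the stronger assumption on finite index subgroups made in \cite[Question 1.5]{BB}.
\end{remark}

\section{Perspectives and questions}\label{sec:qu}

{\bf 1.} Let $\beta_c$ be the supremum of the exponents $\beta$ such that every walk with $\H_n=O(n^\beta)$, and with no homomorphism from $G_0$ onto $\Z$, is $\ell^1$-noise sensitive. We have shown that $2/3\le\beta_c\le3/4$. Is $\beta_c=3/4$? Heuristically, a given increment can be read in $X_n$ with probability at most of order $(\H_n/n)^2$, with one factor for its past and one for its future. This suggests that at most about $\H_n^4/n^3$ increments can be read in both endpoints.

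\medskip
{\bf 2.} The group of Theorem~\ref{thm:ex} depends on $\rho$. Is there a walk for which $\|\pi_n^\rho-\mu_n\otimes\mu_n\|_1$ tends to zero for some values of $\rho\in(0,1)$ and not for others?

\medskip
{\bf 3.} By Theorem~\ref{thm:corr}, resampling many more than $\H_n$ steps destroys all correlations. For which groups is any unbounded number of resampled steps enough?

\medskip
{\bf 4.} Under which moment assumption does Theorem~\ref{thm:char} extend to measures of infinite support?

\end{document}
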